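\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumptionx}{Assumption}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cV}{\mathcal{V}}

\title{When Do Pre-Trends Reveal the Bias? Identification Without Common Trends Under General Treatment Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper identifies dynamic treatment effects in panel data when common trends may fail at every horizon. Treatment can be binary, discrete, or continuous, and can respond through an unknown rule to fixed effects and to the entire history of a latent stationary index. Effects can be arbitrarily heterogeneous and dynamic. The main restrictions are that the expected untreated trend is linear in the index and that the outcome neither leads nor lags it. I show that the pre-trend then bounds the violation of common trends for all treatment paths and dates. One covariate with the same two properties delivers point identification, however many confounders there are: any symmetric filter of the covariate that removes the pre-trend also removes the post-treatment bias. The covariate may even be independent of the untreated outcome. In short panels, a finite-memory version gives a closed-form root-$N$ estimator. For policies with no untreated period, the argument identifies a homogeneous distributed-lag response of unrestricted length.
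\end{abstract}

\section{Introduction}

Governments change taxes and minimum wages in response to economic conditions, and those conditions also move the outcomes under study. Ishimaru (2021) makes the consequences for two-way fixed effects (TWFE) regressions explicit. The TWFE coefficient pools differences of every length, so its causal interpretation calls for common trends at every horizon. His diagnostics regress outcome changes on future and past treatment changes, and they reject at long horizons in the minimum wage data. Two questions remain. What does a pre-trend, or its absence, imply about the bias after treatment? And if a pre-trend is found, must long-run effects be given up?

This paper answers both questions in a model where policy follows a rule
\begin{equation}\label{eq:rule}
D_{it}=h_t(\xi_i,V_{i,t-1},V_{i,t-2},\ldots).
\end{equation}
Here $\xi_i$ collects fixed effects and policy noise, and $V_{it}$ is an unobserved index of transitory conditions. The functions $h_t$ are unknown and need not be linear, monotone, or stable over time. The index can be the outcome shock itself, which allows feedback from realized outcomes. It can also combine any number of hidden factors with different persistence. In place of common trends, I require that the expected untreated trend be linear in the index and that the outcome covary with the index equally at leads and lags. Standard Gaussian error-components models have both properties.

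Section \ref{sec:id} contains the main results. First, a flat pre-trend in the first policy decision implies common trends for every treatment path at every date, and a small pre-trend implies a small violation. Second, suppose that one covariate $W_{it}$ is unaffected by treatment, has the same two properties, and displays a trend of its own around the decision. Consider the adjusted outcome
\begin{equation}\label{eq:adjust}
Y_{it}-\sum_{j}b_jW_{i,t-j},\qquad b_j=b_{-j}.
\end{equation}
Any such filter that removes the pre-trend restores common trends. If the rule responds to the index at all frequencies, filters that come arbitrarily close always exist. Identification holds even without that proviso. Every average effect of a realized path that common trends would identify is thus identified without it, including long-run effects. Section \ref{sec:short} gives an exact version for short panels and a version for policies that have always been changing.

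The argument rests on a reflection. The bias profile is the convolution of two unknown sequences: a one-sided policy rule and a symmetric covariance function. Passing the profile through the rule again, in the opposite direction, produces a symmetric sequence. The left half of that sequence depends only on pre-treatment data, and so the right half does too. The argument does not require knowing the rule.

This paper contributes to the literature on selection in difference-in-differences (DID). Ghanem, Sant'Anna, and W\"uthrich (2022) and Marx, Tamer, and Tang (2024) show that selection on transitory shocks generally breaks common trends. Rambachan and Roth (2023) obtain bounds by assuming that post-treatment violations are limited by pre-trends; Theorem \ref{thm:bound} derives a restriction of this kind from a model of selection. Among recent methods for general treatment paths, de Chaisemartin and D'Haultf\oe uille (2025) and Dukes, Shahn, Robins, and Rotnitzky (2026) maintain versions of parallel trends, and Huber (2026) studies treatment changes that are conditionally as good as random. Zhang (2026) allows selection on fixed effects and lagged outcomes under staggered adoption, but excludes hidden time-varying confounders.

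Two earlier ideas are closest. Symmetric DID compares dates equally far from a selection date, and is valid when selection is based on a stationary shock at that known date (Ashenfelter and Card, 1985; Heckman and Robb, 1985; Chab\'e-Ferret, 2015). I use the same symmetry but allow repeated decisions and an unknown rule with memory, under which symmetric DID is biased. Freyaldenhoven, Hansen, and Shapiro (2019) use policy leads to estimate the coefficient on an unaffected covariate, and I borrow that strategy. They need at least as many covariates as confounders, and proxy methods need a related rank or completeness condition (Miao, Geng, and Tchetgen Tchetgen, 2018). Here one covariate suffices for any number of confounders, at the price of stationarity and timing restrictions that those papers do not impose. The use of cross-spectral phase to separate causal dynamics from contamination also has precedents in Anderson (1985) and Nolte et al.\ (2004).

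\section{Setup}\label{sec:setup}

Units are independent and identically distributed, and I drop the index $i$. Dates run over the integers until Section \ref{subsec:short}. The data are an outcome $Y_t$, a treatment $D_t$, and a scalar covariate $W_t$. I write $D$ for the whole treatment path and $\Delta Y_t=Y_t-Y_{t-1}$. All statements can be read conditional on time-invariant covariates, including a baseline dose.

\subsection{Potential Outcomes and Selection}

\renewcommand{\theassumptionx}{PO}
\begin{assumptionx}\label{PO}\textup{(Potential Outcomes)}
$Y_t=Y_t(D)$, where $Y_t(d)$ depends on the path $d$ only through $(d_s)_{s\le t}$. Treatment equals a baseline level $d^0$ at all $t\le0$. With $Y_t^0=Y_t(d^0,d^0,\ldots)$, the changes $\Delta Y_t$, $\Delta Y_t^0$, and $\Delta W_t$ have uniformly bounded second moments.
\end{assumptionx}

The effect of the realized path is $\tau_t=Y_t-Y_t^0$. It may depend on the whole treatment history and be arbitrarily related to selection. The target is $E[\tau_t\mid D]$.

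\renewcommand{\theassumptionx}{SI}
\begin{assumptionx}\label{SI}\textup{(Single-Index Selection)}
There are a random element $\xi$ and a scalar, mean-zero, covariance-stationary process $V$, with spectral density $0<f_{\min}\le f\le f_{\max}<\infty$, such that for every $t$:
\begin{enumerate}
\item[(a)] $D_t$ is a measurable function of $(\xi,V_{t-1},V_{t-2},\ldots)$;
\item[(b)] $E[V_t\mid\xi,V_{t-1},V_{t-2},\ldots]$ lies in the closed linear span of $V_{t-1},V_{t-2},\ldots$;
\item[(c)] $E[\Delta Y_t^0\mid\xi,V]-E[\Delta Y_t^0]$ and $E[\Delta W_t\mid\xi,V]-E[\Delta W_t]$ lie in the closed linear span $\cV$ of the whole process $V$.
\end{enumerate}
\end{assumptionx}

Part (a) is the rule \eqref{eq:rule}. Parts (b) and (c) say that $\xi$ does not predict trends, as in the usual fixed effects model, and that the relevant conditional means are linear in the index. Time effects are unrestricted.

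\subsection{Symmetric Timing}

\renewcommand{\theassumptionx}{ST}
\begin{assumptionx}\label{ST}\textup{(Symmetric Timing)}
$\Cov(V_r,Y^0_{r+k}-Y^0_r)$ and $\Cov(V_r,W_{r+k}-W_r)$ depend on $(r,k)$ only through $|k|$. The sequences
\[
u_h=\Cov(V_r,\Delta Y^0_{r+h}),\qquad x_h=\Cov(V_r,\Delta W_{r+h})
\]
are absolutely summable.
\end{assumptionx}

Assumption \ref{ST} implies $\Cov(V_r,Y^0_{r+k}-Y^0_{r-k})=0$ for every $k$. This resembles the horizon-specific condition of Ishimaru (2021), but it is imposed on the latent driver of policy and not on policy itself. In terms of changes, it says
\begin{equation}\label{eq:anti}
u_{1-h}=-u_h,\qquad x_{1-h}=-x_h.
\end{equation}

The leading example is the error-components model
\begin{equation}\label{eq:factor}
V_t=\sum_{k=1}^J\psi^V_kF_{kt},\qquad
Y^0_t=\alpha+\mu_t+\sum_{k=1}^J\psi^Y_kF_{kt},\qquad
W_t=\alpha^W+\mu^W_t+\sum_{k=1}^J\psi^W_kF_{kt}.
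\end{equation}
The factors are mutually independent, mean-zero, stationary Gaussian processes with summable autocovariances, and $f$ is positive. They are independent of $\xi$, which contains $(\alpha,\alpha^W)$. Assumptions \ref{SI}(b), \ref{SI}(c), and \ref{ST} then hold for any $J$, any loadings, and any pattern of persistence, because a scalar autocovariance function is even.

Outcome feedback is the case $Y_t^0=\alpha+\mu_t+V_t$. If potential outcomes at $t$ are functions of $(\xi,V_t,V_{t-1},\ldots)$, then every rule based on $\xi$, past treatments, and past \emph{realized} outcomes satisfies Assumption \ref{SI}(a).

\section{Pre-Trends and Identification}\label{sec:id}

Fix a square-integrable function $Z$ of the first decision $D_1$, such as $D_1$ itself. Its trend coefficients are
\[
a_t=\Cov(Z,\Delta Y_t^0),\qquad c_t=\Cov(Z,\Delta W_t).
\]
The data reveal $a_t$ for $t\le0$ and $c_t$ for all $t$. For a sequence $(s_t)$, I write $s(z)=\sum_ts_tz^t$ for $z$ on the unit circle. Appendix \ref{app:proofs} shows that the projection of $Z$ on $\cV$ is $\sum_{j\ge0}\lambda_jV_{-j}$ for a square-summable sequence $\lambda$, which summarizes the unknown rule.

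\subsection{What Pre-Trends Reveal}

A \emph{symmetric filter} is a real, absolutely summable sequence with $b_j=b_{-j}$. Define the adjusted untreated change and the size of its pre-trend by
\[
\varepsilon_t(b)=\Delta Y_t^0-\sum_jb_j\Delta W_{t-j},\qquad
\rho(b)=\Big(\sum_{t\le0}\Cov\big(Z,\varepsilon_t(b)\big)^2\Big)^{1/2}.
\]
The quantity $\rho(b)$ is a function of observables. The choice $b=0$ gives the ordinary pre-trend and needs no covariate.

\begin{theorem}\label{thm:bound}
Suppose Assumptions \ref{PO}, \ref{SI}, and \ref{ST} hold and $\lambda\ne0$. Let $b$ be any symmetric filter.
\begin{enumerate}
\item[(i)] $\rho(b)=0$ if and only if $E[\varepsilon_t(b)\mid D]=E[\varepsilon_t(b)]$ for every $t$.
\item[(ii)] If
\begin{equation}\label{eq:stable}
0<\lambda_{\min}\le|\lambda(z)|\le\lambda_{\max}<\infty\quad\text{almost everywhere},
\end{equation}
then for every $t$,
\[
\Var\big(E[\varepsilon_t(b)\mid D]\big)^{1/2}\le\frac{\sqrt2\,\lambda_{\max}}{\lambda_{\min}^2\sqrt{f_{\min}}}\;\rho(b).
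\]
\end{enumerate}
\end{theorem}

In this model, the pre-trend diagnostic is conclusive. The hypothesis in part (i) concerns one function of one decision, before treatment. The conclusion is common trends conditional on the entire treatment path, at all dates and hence at all horizons. Part (ii) shows that the implication is stable. Its constant depends on how strongly the first decision responds to the index, and does not depend on later decisions or on the number of confounders. Condition \eqref{eq:stable} holds, for example, when the weights $\lambda_j$ decline geometrically.

\subsection{Identification with One Covariate}

\renewcommand{\theassumptionx}{CV}
\begin{assumptionx}\label{CV}\textup{(Covariate Relevance)}
$c(z)\ne0$ almost everywhere.
\end{assumptionx}

This condition involves only observables. If $c_t$ decays geometrically in $|t|$, then $c(z)$ is analytic, and the condition says only that some $c_t$ is nonzero. In other words, the covariate has to \emph{violate} common trends.

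\begin{theorem}\label{thm:id}
Suppose Assumptions \ref{PO}, \ref{SI}, \ref{ST}, and \ref{CV} hold.
\begin{enumerate}
\item[(i)] For every $t\ge1$, the distribution of $(Y,D,W)$ identifies $E[\tau_t\mid D]-E[\tau_t]$. If $P(D_1=\cdots=D_t=d^0)>0$, it identifies $E[\tau_t\mid D]$.
\item[(ii)] Under \eqref{eq:stable}, there are finitely supported symmetric filters $b^{(n)}$ with $\rho(b^{(n)})\to0$. For any such sequence, let $G_t^{(n)}=Y_t-Y_0-\sum_jb_j^{(n)}(W_{t-j}-W_{-j})$. Then
\[
E[G_t^{(n)}\mid D]-E[G_t^{(n)}]\longrightarrow E[\tau_t\mid D]-E[\tau_t]\quad\text{in mean square}.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:id} recovers the average effect of each realized path at each date. Not-yet-treated units serve only to fix the time effect, and they may be selected on the index like everyone else. Without them, differences in effects between paths are still identified, just as under common trends.

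Part (ii) is constructive. The researcher chooses a symmetric filter to minimize the pre-trend, which is a linear least-squares problem in the observed covariances. Any estimator justified by common trends can then be applied to the adjusted outcome \eqref{eq:adjust}.

The covariate is not a proxy for the confounders of the outcome. In \eqref{eq:factor}, it may load only on factors that the outcome does not load on. Its role is to reveal \emph{when} the index was unusually high for units on a given path. The outcome's own pre-trend reveals what such episodes do to the outcome.

\subsubsection*{Limitations and Interpretation}

The assumptions replace common trends and are not weaker in every respect. They are refutable: by Theorem \ref{thm:bound}(i), a filter that removes the pre-trend of $Z$ must also remove that of every function of later decisions. The next theorem shows that none of the main restrictions can simply be deleted.

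\begin{theorem}\label{thm:limits}
For each relaxation (a)--(d), there is a model with zero treatment effects that satisfies the rest of Assumptions \ref{PO}, \ref{SI}, \ref{ST}, and \ref{CV}, in which $E[\Delta Y_t\mid D]=0$ for all $t\le0$ but $E[\Delta Y_1\mid D]$ is not constant:
\begin{enumerate}
\item[(a)] the outcome may lag the index;
\item[(b)] $D_t$ may depend on $V_t$;
\item[(c)] the index may have two components;
\item[(d)] the expected outcome may be nonlinear in the index.
\end{enumerate}
Moreover, without a covariate, Assumptions \ref{PO}, \ref{SI}, and \ref{ST} together with \eqref{eq:stable} do not identify $E[\tau_1\mid D]-E[\tau_1]$.
\end{theorem}

One covariate is therefore the minimum. Part (c) marks the main economic restriction: policy may respond to many factors, but only through the history of one combination of them. Appendix \ref{app:ext} shows that linearity can be exchanged for other conditions when the treatment path reveals the index.

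\section{Short Panels and Ongoing Policies}\label{sec:short}

\subsection{Short Panels}\label{subsec:short}

Theorems \ref{thm:bound} and \ref{thm:id} use an unlimited pre-treatment history. If the rule looks back only finitely far before date $0$, a finite panel suffices. Fix $m\ge0$ and $T\ge\max(m,1)$, and let $n=T+m$.

\renewcommand{\theassumptionx}{FM}
\begin{assumptionx}\label{FM}\textup{(Finite Memory)}
\begin{enumerate}
\item[(a)] $V$ is Gaussian and independent of $\xi$, and $D_t$ is a function of $(\xi,V_{-m},\ldots,V_{t-1})$ for $t=1,\ldots,T$.
\item[(b)] $\lambda_0\ne0$, and no two zeros of the polynomial $\lambda(z)$, equal or distinct, have product one.
\item[(c)] $x_h=\kappa_h-\kappa_{h-1}$ for an even sequence $\kappa$ whose finite Toeplitz matrices $(\kappa_{t-s})$ are all positive definite.
\end{enumerate}
\end{assumptionx}

Part (b) holds if $\lambda_0>\lambda_1>\cdots>\lambda_m\ge0$, since the zeros then lie outside the closed unit disc. Part (c) holds in \eqref{eq:factor} if $\psi_k^V\psi_k^W\ge0$ for all $k$, strictly for some nondegenerate factor.

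The estimator solves three linear problems, using only dates $-n,\ldots,T$.

\begin{description}
\item[Step 1 (the rule).] With $p_0=1$, find $p_1,\ldots,p_m$ such that
\begin{equation}\label{eq:step1}
\sum_{j=0}^mp_j\,(c_{t-j}+c_{1-t-j})=0,\qquad t=1,\ldots,m.
\end{equation}
\item[Step 2 (the covariances).] Find $\tilde u_h$ and $\tilde x_h$, for $1-n\le h\le n$, that satisfy the symmetry \eqref{eq:anti} and
\begin{equation}\label{eq:step2}
\sum_{j=0}^mp_j\tilde u_{t+j}=a_t,\qquad\sum_{j=0}^mp_j\tilde x_{t+j}=c_t,\qquad t=1-n,\ldots,0.
\end{equation}
\item[Step 3 (the adjustment).] Form the $n\times n$ matrices $\mathbf U=(\tilde u_{t-r})$ and $\mathbf X=(\tilde x_{t-r})$, with rows $t=1-m,\ldots,T$ and columns $r=-m,\ldots,T-1$. Stack the changes over the same rows and compute $\Delta\mathbf Y-\mathbf U\mathbf X^{-1}\Delta\mathbf W$.
\end{description}

\begin{theorem}\label{thm:short}
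Under Assumptions \ref{PO}, \ref{SI}, \ref{ST}, and \ref{FM}, Steps 1 and 2 have unique solutions, $\mathbf X$ is invertible, and
\[
E\big[\Delta\mathbf Y^0-\mathbf U\mathbf X^{-1}\Delta\mathbf W\mid D_1,\ldots,D_T\big]\quad\text{is constant}.
\]
Hence, for $1\le t\le T$ and any square-integrable $\varphi=\varphi(D_1,\ldots,D_T)$,
\begin{equation}\label{eq:estimand}
\Cov(\varphi,\tau_t)=\sum_{s=1}^t\Cov\Big(\varphi,\big(\Delta\mathbf Y-\mathbf U\mathbf X^{-1}\Delta\mathbf W\big)_s\Big).
\end{equation}
If $\varphi$, $Z$, and the observed changes have finite fourth moments, the sample analogue of \eqref{eq:estimand} is $\sqrt N$-consistent and asymptotically normal.
\end{theorem}

For example, let $B$ be any set of paths and $B_t$ the set still at baseline at $t$. The weight $\varphi=1_B/P(B)-1_{B_t}/P(B_t)$ gives $E[\tau_t\mid D\in B]$. The adjustment has weak-instrument problems if the covariate nearly satisfies common trends, because $\mathbf X$ is then close to zero.

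\subsection{Policies with No Untreated Period}

Minimum wages have no date before which they were constant. For such policies, I adopt the homogeneous dynamic model in Appendix B.2 of Ishimaru (2021), but allow infinitely many lags and drop its common trends assumption.

\renewcommand{\theassumptionx}{OP}
\begin{assumptionx}\label{OP}\textup{(Ongoing Policy)}
$\Delta Y_t=\Delta Y_t^0+\sum_{\ell\ge0}\gamma_\ell\Delta D_{t-\ell}$ with constant, absolutely summable $\gamma$. All changes have uniformly bounded second moments. The covariances $\Cov(\Delta D_t,\Delta D_s)$ and $\Cov(\Delta D_t,V_s)$ depend only on $t-s$, and $\Delta D$ has a spectral density $S$.
\end{assumptionx}

Let $A$ and $C$ be the cross-spectra whose $h$th Fourier coefficients are $\Cov(\Delta Y_{s+h},\Delta D_s)$ and $\Cov(\Delta W_{s+h},\Delta D_s)$.

\begin{theorem}\label{thm:ongoing}
Suppose Assumptions \ref{SI}, \ref{ST}, and \ref{OP} hold and $C\ne0$ almost everywhere. Then $\gamma$ is the only real, absolutely summable sequence on $\ell\ge0$ for which
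\[
\frac{A(z)-\gamma(z)S(z)}{C(z)}\quad\text{is real almost everywhere}.
\]
In particular, every lag coefficient and the long-run effect $\sum_\ell\gamma_\ell$ are identified.
\end{theorem}

The theorem has a regression reading. Regress outcome changes on current and lagged treatment changes and on symmetric leads and lags of covariate changes, with all leads and lags of treatment changes as instruments. If a symmetric filter and a lag sequence satisfy these moment conditions, the lag sequence is the true one. Differences between short and long FD coefficients can thus be split into a part due to dynamic effects and a part due to selection.

\section{Numerical Illustration}

The following calculations are exact population values. Let $F_1$ be Gaussian white noise and $F_2$ an independent Gaussian first-order autoregression with coefficient $1/2$, both of unit variance. Set
\[
V_t=F_{1t}+F_{2t},\qquad Y_t^0=\alpha+F_{2t},\qquad W_t=F_{1t},\qquad D_1=\xi+V_0+\tfrac12V_{-1},
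\]
with $(\alpha,\xi)$ independent of the factors. The covariate is independent of the untreated outcome. Net of the fixed effect,
\[
\Cov(D_1,F_{2t})=2^{-|t|}+\tfrac12\,2^{-|t+1|},\qquad
\Cov(D_1,W_t)=1\{t=0\}+\tfrac12\,1\{t=-1\}.
\]
Table \ref{tab} reports the covariance of $D_1$ with four contrasts of untreated outcomes. Dividing by $\Var(D_1)$ gives the bias of the corresponding regression on $D_1$.

\begin{table}[h]
\centering
\caption{Selection Bias by Horizon}\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline
 & $k=1$ & $k=2$ & $k=3$ & $k\to\infty$\\
\hline
$k$-period difference, $Y_k^0-Y_0^0$ & $-5/8$ & $-15/16$ & $-35/32$ & $-5/4$\\
Symmetric DID, $Y_k^0-Y_{-k}^0$ & $-3/8$ & $-3/16$ & $-3/32$ & $0$\\
Concurrent covariate adjustment & $-1/8$ & $-7/16$ & $-19/32$ & $-3/4$\\
Symmetric filter, $b_j=2^{-|j|}$ & $0$ & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\end{table}

The bias of the ordinary difference grows with the horizon, so it could be mistaken for a gradual treatment effect. Symmetric DID is biased because the rule has memory. The third row subtracts $\frac12(W_k-W_0)$, with the coefficient chosen to cancel the last pre-trend, as a single policy lead would. It is biased because the two factors differ in persistence. The last row removes the bias at every horizon.

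The short-panel procedure with $m=T=1$ gives $p_1=1/2$ and the adjusted change $\Delta Y_1-\frac14\Delta W_0-\frac34\Delta W_1$. Its bias is $-\frac58-\frac18+\frac34=0$.

\section{Conclusion}

When policy responds to the history of one index, and outcomes neither lead nor lag that index, a pre-trend carries enough information to correct the bias that it signals. One unaffected covariate supplies the missing information about timing. Effects at all horizons are then identified under arbitrary treatment paths, with no model of the policy rule and no count of the confounders.

The results leave two cases open. One is selection on several indices with different lag patterns, where Theorem \ref{thm:limits} shows that further restrictions are needed. The other is unrestricted effect heterogeneity for policies with no untreated period. I have also not evaluated the estimator on data.

\section*{References}
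{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, B. D. O. (1985): ``Identification of Scalar Errors-in-Variables Models with Dynamics,'' \emph{Automatica}, 21, 709--716.
\item Ashenfelter, O., and D. Card (1985): ``Using the Longitudinal Structure of Earnings to Estimate the Effect of Training Programs,'' \emph{Review of Economics and Statistics}, 67, 648--660.
\item Chab\'e-Ferret, S. (2015): ``Analysis of the Bias of Matching and Difference-in-Difference under Alternative Earnings and Selection Processes,'' \emph{Journal of Econometrics}, 185, 110--123.
\item de Chaisemartin, C., and X. D'Haultf\oe uille (2025): ``Treatment-Effect Estimation in Complex Designs under a Parallel-Trends Assumption,'' arXiv:2508.07808.
\item Dukes, O., Z. Shahn, J. Robins, and A. Rotnitzky (2026): ``Difference-in-Differences for Heterogeneous Effects of General Treatment Strategies Accounting for Time-Varying Covariates,'' arXiv:2610.22113.
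\item Freyaldenhoven, S., C. Hansen, and J. M. Shapiro (2019): ``Pre-Event Trends in the Panel Event-Study Design,'' \emph{American Economic Review}, 109, 3307--3338.
\item Ghanem, D., P. H. C. Sant'Anna, and K. W\"uthrich (2022): ``Selection and Parallel Trends,'' arXiv:2203.09001.
\item Heckman, J. J., and R. Robb (1985): ``Alternative Methods for Evaluating the Impact of Interventions: An Overview,'' \emph{Journal of Econometrics}, 30, 239--267.
\item Huber, M. (2026): ``When Do Treatment Changes Identify Causal Effects?'' arXiv:2606.02234.
\item Ishimaru, S. (2021): ``What Do We Get from Two-Way Fixed Effects Regressions? Implications from Numerical Equivalence,'' arXiv:2103.12374.
\item Marx, P., E. Tamer, and X. Tang (2024): ``Parallel Trends and Dynamic Choices,'' \emph{Journal of Political Economy Microeconomics}, 2, 129--171.
\item Miao, W., Z. Geng, and E. J. Tchetgen Tchetgen (2018): ``Identifying Causal Effects with Proxy Variables of an Unmeasured Confounder,'' \emph{Biometrika}, 105, 987--993.
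\item Nolte, G., O. Bai, L. Wheaton, Z. Mari, S. Vorbach, and M. Hallett (2004): ``Identifying True Brain Interaction from EEG Data Using the Imaginary Part of Coherency,'' \emph{Clinical Neurophysiology}, 115, 2292--2307.
\item Rambachan, A., and J. Roth (2023): ``A More Credible Approach to Parallel Trends,'' \emph{Review of Economic Studies}, 90, 2555--2591.
\item Rudin, W. (1987): \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill.
\item Zhang, W. (2026): ``Causal Inference under Dynamic Selection and Latent Heterogeneity,'' arXiv:2609.17170.
\end{list}}

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}

\section{Proofs of Results}\label{app:proofs}

Integrals and norms refer to normalized Lebesgue measure on the unit circle, and identities between functions hold almost everywhere. Call a function $e$ \emph{antisymmetric} if $e(1/z)=-z^{-1}e(z)$. For integrable $e$, this means $e_{1-t}=-e_t$. By \eqref{eq:anti}, $u$ and $x$ are antisymmetric, and they are bounded. Multiplying by a function invariant under $z\mapsto1/z$ preserves antisymmetry.

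I use one classical fact: if $\sum_{j\ge0}|\lambda_j|^2$ is finite and positive, then $\sum_{j\ge0}\lambda_jz^j\ne0$ almost everywhere on the circle (Rudin, 1987, Theorem 17.18).

\medskip\noindent\textbf{Projections.}
Since $f$ is bounded above and away from zero, each $G\in\cV$ has a unique expansion $\sum_r\theta_rV_r$ with square-summable $\theta$. It satisfies $\Var(G)=\int|\theta|^2f$ and $\sum_r\Cov(G,V_r)z^r=\theta(z)f(z)$. Therefore
\begin{equation}\label{eq:var}
\Var(G)\le f_{\min}^{-1}\sum_r\Cov(G,V_r)^2.
\end{equation}

Let $\varphi$ be a square-integrable function of $(\xi,V)$ with projection $\sum_r\theta_rV_r$ on $\cV$. Put $y_t=E[\Delta Y_t^0\mid\xi,V]-E[\Delta Y_t^0]$. Assumption \ref{SI}(c) gives $y_t\in\cV$, so $\Cov(\varphi,\Delta Y_t^0)=E[\varphi y_t]=\sum_r\theta_rE[V_ry_t]$. The same argument applies to $W$, and hence
\begin{equation}\label{eq:conv}
\Cov(\varphi,\Delta Y_t^0)=\sum_r\theta_ru_{t-r},\qquad
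\Cov(\varphi,\Delta W_t)=\sum_r\theta_rx_{t-r}.
\end{equation}

Suppose further that $\varphi$ depends only on $(\xi,V_s,V_{s-1},\ldots)$. For $r>s$, the innovation $V_r-E[V_r\mid\xi,V_{r-1},\ldots]$ is orthogonal to $\varphi$ and to $V_s,V_{s-1},\ldots$. By Assumption \ref{SI}(b), these innovations together with $V_s,V_{s-1},\ldots$ span $\cV$. Thus $\theta_r=0$ for $r>s$. Taking $\varphi=Z$ and $s=0$ gives
\begin{equation}\label{eq:ac}
a(z)=\lambda(1/z)u(z),\qquad c(z)=\lambda(1/z)x(z).
\end{equation}

\begin{lemma}[Reflection]\label{lem}
Let $\lambda(z)=\sum_{j\ge0}\lambda_jz^j$ have real, square-summable coefficients, not all zero. Let $e$ be measurable and antisymmetric, and suppose $g(z)=\lambda(1/z)e(z)$ is square integrable. If $g_t=0$ for all $t\le0$, then $e=0$. Under \eqref{eq:stable},
\[
\|e\|\le\frac{\sqrt2\,\lambda_{\max}}{\lambda_{\min}^2}\Big(\sum_{t\le0}|g_t|^2\Big)^{1/2}.
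\]
\end{lemma}

\begin{proof}
The function $H=\lambda g=|\lambda|^2e$ is integrable and antisymmetric, so $H_{1-t}=-H_t$. Its coefficients are $H_t=\sum_{j\ge0}\lambda_jg_{t-j}$. For $t\le0$, they coincide with those of $\lambda g^-$, where $g^-(z)=\sum_{t\le0}g_tz^t$. If $g^-=0$, all coefficients of $H$ vanish, and $e=0$ because $\lambda\ne0$ almost everywhere. Under \eqref{eq:stable},
\[
\lambda_{\min}^4\|e\|^2\le\|H\|^2=2\sum_{t\le0}|H_t|^2\le2\|\lambda g^-\|^2\le2\lambda_{\max}^2\|g^-\|^2.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:bound}:}
Let $e=u-bx$, which is bounded and antisymmetric. By \eqref{eq:ac}, $\Cov(Z,\varepsilon_t(b))$ is the $t$th coefficient of $g(z)=\lambda(1/z)e(z)$. Hence $\rho(b)^2=\sum_{t\le0}g_t^2$.

The variable $G=E[\varepsilon_t(b)\mid\xi,V]-E[\varepsilon_t(b)]$ lies in $\cV$ and has $\Cov(G,V_r)=e_{t-r}$. Since $D$ is a function of $(\xi,V)$, Jensen's inequality and \eqref{eq:var} give
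\[
\Var\big(E[\varepsilon_t(b)\mid D]\big)\le\Var(G)\le\|e\|^2/f_{\min}.
\]
Lemma \ref{lem} now yields part (ii) and the ``only if'' half of part (i). The converse holds because $Z$ is a function of $D$.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:id}:}
(i) Take two models that satisfy the assumptions and generate the same distribution of $(Y,D,W)$. Mark the second with primes. They share $c$, so by \eqref{eq:ac} and Assumption \ref{CV}, the functions $\lambda$, $x$, and $x'$ are nonzero almost everywhere. The ratios $\beta=u/x$ and $\beta'=u'/x'$ are invariant under $z\mapsto1/z$. Moreover, $a=\beta c$ and $a'=\beta'c$.

Set $e=(\beta-\beta')x$. It is antisymmetric, and $\lambda(1/z)e=a-a'$ is square integrable. The coefficients of $a-a'$ vanish for $t\le0$, because untreated outcomes are observed at those dates. Lemma \ref{lem} gives $e=0$, so $\beta=\beta'$.

For any square-integrable $\varphi(D)$, equation \eqref{eq:conv} implies
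\[
\sum_t\Cov(\varphi,\Delta Y_t^0)z^t=\beta(z)\sum_t\Cov(\varphi,\Delta W_t)z^t.
\]
The right side is the same in both models. Since $\varphi$ is arbitrary, so is $E[\Delta Y_t^0\mid D]-E[\Delta Y_t^0]$. The first claim follows from $\tau_t=\sum_{s=1}^t(\Delta Y_s-\Delta Y_s^0)$. On the event $\{D_1=\cdots=D_t=d^0\}$, $\tau_t=0$. The mean of $E[\tau_t\mid D]-E[\tau_t]$ on that event is therefore $-E[\tau_t]$, which proves the second claim.

(ii) Consider the real Hilbert space of square-integrable antisymmetric functions with real coefficients. Suppose that $e$ in this space is orthogonal to $(z^j+z^{-j})x$ for all $j\ge0$. The integrable function $H(z)=e(z)x(1/z)$ then has $H_j+H_{-j}=0$. Antisymmetry of $e$ and $x$ gives $H(1/z)=H(z)$, that is, $H_j=H_{-j}$. Thus $H=0$, and $e=0$ because $x\ne0$ almost everywhere.

The functions $bx$, with $b$ symmetric and finitely supported, are therefore dense in this space. Choose $b^{(n)}$ with $\|u-b^{(n)}x\|\to0$. Then $\rho(b^{(n)})\le\lambda_{\max}\|u-b^{(n)}x\|\to0$. Finally, $G_t^{(n)}=\tau_t+\sum_{s=1}^t\varepsilon_s(b^{(n)})$, so the convergence follows from Theorem \ref{thm:bound}(ii).\hfill$\square$

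\medskip\noindent\textbf{Proof of Theorem \ref{thm:limits}:}
Let $d^0=0$ and $Z=D_1$, and let $V$ and $V^*$ be independent sequences of independent standard normal variables. Unless stated otherwise, $W=V$ and $D_t=Z$ for all $t\ge1$. In (a)--(d), set $Y_t=Y_t^0$ equal to the process given below.

(a) Take $Y_t=V_{t-1}$ and $Z=V_0$.

(b) Take $Y_t=V_t$ and $Z=V_1$.

(c) Take the index $(V,V^*)$, with $W=V+V^*$, $Y_t=V_t+V^*_{t-1}+V^*_{t+1}$, and $Z=V_0^*-V_{-1}$. Assumption \ref{ST} holds for each component.

In these three cases, $(Z,Y)$ is Gaussian and $\Cov(Z,Y_t)=1\{t=1\}$. Hence $E[Y_t\mid D]$ is zero for $t\le0$ and not constant for $t=1$.

(d) Take $Y_t=V_{t-1}V_{t+1}$, $D_1=V_0$, $D_2=V_1$, and $D_t=V_2$ for $t\ge3$. Then $u=0$, so Assumption \ref{ST} holds. For $t\le0$, $V_{t-1}$ is independent of $(V_{t+1},D)$, so $E[Y_t\mid D]=0$. However, $E[Y_1\mid D]=D_1D_3$.

In all four cases, $c$ is a nonzero Laurent polynomial, so Assumption \ref{CV} holds.

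For the last claim, compare two models. The first has $Y_t^0=V_t$ and $Z=\frac32V_0+\frac12V_{-1}+\sqrt{67/2}\,\xi$, with $\xi$ standard normal and independent of $V$. The second has $Z=6V_0$ and
\[
Y_t^0=\tfrac1{12}(V_{t-1}+3V_t+V_{t+1})+\eta_t,
\]
where $\eta$ is an independent stationary Gaussian process with spectral density $1-(3+z+z^{-1})^2/144>0$. In both models, \eqref{eq:stable} holds, $Y^0$ is standard Gaussian white noise, and $\Var(Z)=36$. In both, $\Cov(Z,Y_t^0)$ equals $3/2$ at $t=0$, $1/2$ at $t=-1$, and zero for $t<-1$. Let all treated outcomes be zero. The observed distributions then coincide. Yet $E[\tau_1\mid D]=-E[Y_1^0\mid Z]$ is $0$ in the first model and $-Z/72$ in the second.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:short}:}
Under Assumption \ref{FM}(a), the residual from projecting any $V_r$ on $V_{-m},\ldots,V_{s}$ is independent of $(\xi,V_{-m},\ldots,V_s)$. Thus $\lambda$ has degree at most $m$, and the projection of $\varphi(D_1,\ldots,D_T)$ on $\cV$ involves only $V_{-m},\ldots,V_{T-1}$.

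\emph{Step 1.} By \eqref{eq:ac} and antisymmetry of $x$, the left side of \eqref{eq:step1} is the $t$th coefficient of $o(z)x(z)$, where
\[
o(z)=p(z)\lambda(1/z)-p(1/z)\lambda(z).
\]
So $p=\lambda/\lambda_0$ is a solution. Conversely, let $p$ be any solution and put $\nu_t=\sum_so_s\kappa_{t-s}$. The sequence $o$ is odd and supported on $[-m,m]$, so $\nu$ is odd. Equation \eqref{eq:step1} says that $\nu_t=\nu_{t-1}$ for $t=1,\ldots,m$. Hence $\nu_t=0$ for $|t|\le m$, and positive definiteness gives $o=0$.

If $\zeta$ is a zero of $\lambda$, then $\zeta\ne0$ and $\lambda(1/\zeta)\ne0$. The identity $o=0$ forces $p$ to vanish at $\zeta$ to at least the same order. Thus $p=q\lambda$ for a polynomial $q$, and $o=0$ gives $q(z)=q(1/z)$. So $q$ is constant and $p=\lambda/\lambda_0$.

\emph{Step 2.} By \eqref{eq:ac}, $\tilde u=\lambda_0u$ and $\tilde x=\lambda_0x$ solve \eqref{eq:step2}. For uniqueness, let $v$ satisfy \eqref{eq:anti} and the homogeneous equations, and let $k=\deg p$. If $k\ge1$, the equations for $t=1-k,\ldots,0$ and their reflections are
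\[
\sum_{j=0}^kp_jv_{t+j}=0\quad(1-k\le t\le0),\qquad\sum_{j=0}^kp_jv_{s-j}=0\quad(1\le s\le k).
\]
These are $2k$ equations in $v_{1-k},\ldots,v_k$. Up to the order of rows and columns, their matrix is the Sylvester matrix of $p(z)$ and $z^kp(1/z)$. It is nonsingular because, by Assumption \ref{FM}(b), these polynomials have no common zero. So $v_{1-k}=\cdots=v_k=0$. For any $k\ge0$, since $p_0=1$, the remaining equations give $v_t=0$ successively for $t=-k,-k-1,\ldots,1-n$. Reflection gives $v=0$.

\emph{Step 3.} Suppose $\mathbf Xv=0$ for $v\in\mathbb R^n$. Let $K_j$ be the $j\times j$ Toeplitz matrix of $\kappa$. Differences of adjacent entries of $K_{n+1}(v_1,\ldots,v_n,0)'$ are the entries of $\mathbf Xv/\lambda_0$. Therefore
\[
K_{n+1}(v_1,\ldots,v_n,0)'=\delta\mathbf 1
\]
for some scalar $\delta$. The reversed vector solves the same nonsingular system, so $v_1=0$. Deleting the last row gives $K_n(v_1,\ldots,v_n)'=\delta\mathbf 1$. Deleting the first row gives $K_n(v_2,\ldots,v_n,0)'=\delta\mathbf 1$. Hence $v_1=v_2=\cdots=v_n=0$, and $\mathbf X$ is invertible.

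Let $\theta=(\theta_{-m},\ldots,\theta_{T-1})'$ be the projection coefficients of $\varphi$. By \eqref{eq:conv},
\[
\Cov(\Delta\mathbf Y^0,\varphi)=\mathbf U\theta/\lambda_0,\qquad\Cov(\Delta\mathbf W,\varphi)=\mathbf X\theta/\lambda_0.
\]
So $\Delta\mathbf Y^0-\mathbf U\mathbf X^{-1}\Delta\mathbf W$ is uncorrelated with every $\varphi$. This proves mean independence and \eqref{eq:estimand}.

Each step solves a square, nonsingular linear system. The right side of \eqref{eq:estimand} is thus a smooth function of finitely many first and second moments, near their true values. The central limit theorem and the delta method complete the proof.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:ongoing}:}
The change $\Delta D_s$ is a function of $(\xi,V_{s-1},\ldots)$. Its projection on $\cV$ is therefore $\sum_{j\ge0}\lambda_jV_{s-1-j}$, where $\lambda$ does not depend on $s$ by Assumption \ref{OP}. Equation \eqref{eq:conv} gives
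\[
A=\gamma S+z^{-1}\lambda(1/z)u,\qquad C=z^{-1}\lambda(1/z)x.
\]
Since $C\ne0$ almost everywhere, so are $\lambda$ and $x$. The projection residual is orthogonal to $\cV$, so $S\ge|\lambda|^2f>0$. The ratio $(A-\gamma S)/C=u/x$ is unchanged by $z\mapsto1/z$. That map conjugates any function with real coefficients, so the ratio is real.

Suppose $\gamma'$ has the same property. Then $(\gamma'-\gamma)S=\chi C$ for a real function $\chi$, which satisfies $\chi(1/z)=\chi(z)$ for the same reason. Define
\[
H=(\gamma'-\gamma)\lambda=z^{-1}x\cdot\frac{\chi|\lambda|^2}{S}.
\]
The first expression shows that $H$ is square integrable, with $H_t=0$ for $t<0$. In the second, the fraction is invariant under $z\mapsto1/z$, so antisymmetry of $x$ gives $H(1/z)=-zH(z)$. That is, $H_{t-1}=-H_{-t}$ for all $t$. Taking $t\ge1$ shows that $H=0$, and hence $\gamma'=\gamma$.\hfill$\square$

\section{Key Extension: Nonlinear Confounding}\label{app:ext}

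This section removes linearity in the index. In exchange, it requires symmetry of the whole distribution and a rule that loses no information. Let $\widetilde Y=(Y_t^0-E[Y_t^0])_{t=-1}^T$, $\widetilde W=(W_t-E[W_t])_{t=-1}^T$, and $\mathbf V=(V_0,\ldots,V_{T-1})$. The operator $R$ reverses the order of a sequence.

\renewcommand{\theassumptionx}{TR}
\begin{assumptionx}\label{TR}\textup{(Time Reversal and Invertibility)}
The levels $Y_t^0$ and $W_t$ are integrable, and $(R\widetilde Y,R\widetilde W,R\mathbf V)$ has the same distribution as $(\widetilde Y,\widetilde W,\mathbf V)$. In addition, $(D_1,\ldots,D_T)=h(\mathbf V)$ for an unknown one-to-one Borel map $h$.
\end{assumptionx}

The first condition holds when these variables are fixed functions of a stationary, reversible state process of any dimension, which may include fixed effects. The second holds when each $D_t$ is a function of past treatments and $V_{t-1}$ that is strictly increasing in $V_{t-1}$. Define the observable \emph{covariate profile} $M=E[\widetilde W\mid D_1,\ldots,D_T]$.

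\begin{theorem}\label{thm:np}
Under Assumptions \ref{PO} and \ref{TR}, for almost every value $w$ of $M$,
\[
E[\tau_T\mid M=w]-E[\tau_T]=E[Y_T\mid M=w]-E[Y_{-1}\mid M=Rw]-E[Y_T-Y_{-1}].
\]
If $M$ is a one-to-one function of the treatment path, this identifies $E[\tau_T\mid D_1,\ldots,D_T]-E[\tau_T]$.
\end{theorem}

The counterfactual for a given path is read from the pre-treatment outcomes of the units whose covariate profile is its mirror image. If their profile is the same as its own, as under common trends in the covariate, the formula reduces to ordinary DID. The one-to-one condition concerns observables. It holds, for instance, if $(\widetilde W,\mathbf V)$ is Gaussian with nonsingular $\Var(\mathbf V)$ and $\Cov(\widetilde W,\mathbf V)$ has full column rank, however the outcome depends on the state.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:np}:}
Let $\mu(v)=E[\widetilde W\mid\mathbf V=v]$. A one-to-one Borel map between Euclidean spaces has a Borel inverse on its range, so $M=\mu(\mathbf V)$. Since $(R\widetilde W,R\mathbf V)$ is distributed as $(\widetilde W,\mathbf V)$,
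\[
\mu(R\mathbf V)=E[R\widetilde W\mid R\mathbf V]=R\mu(\mathbf V)=RM\quad\text{almost surely}.
\]
Reversal exchanges dates $T$ and $-1$. Hence $(\widetilde Y_T,M)$ is distributed as $(\widetilde Y_{-1},\mu(R\mathbf V))=(\widetilde Y_{-1},RM)$, which gives
\[
E[\widetilde Y_T\mid M=w]=E[\widetilde Y_{-1}\mid M=Rw].
\]
Substituting $Y_{-1}^0=Y_{-1}$ and $Y_T^0=Y_T-\tau_T$ yields the formula. If $M$ is one-to-one in the path, conditioning on $M$ is the same as conditioning on the path.\hfill$\square$

\end{document}
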